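\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Init}{\textsf{Initialize}}
\newcommand{\Insert}{\textsf{Insert}}
\newcommand{\Membership}{\textsf{Membership}}
\newcommand{\Yes}{\textsf{Yes}}

\title{A Short Proof of the Space Lower Bound\\ for Approximating Sets of Unknown Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate membership data structure receives elements one at a time. It must accept every element it has received, and may accept any other element with probability at most $\epsilon$. Pagh, Segev and Wieder (FOCS '13) proved that if the final number of elements is unknown, then at some size $n$ the data structure needs $(1-o(1))n\log(1/\epsilon)+\Omega(n\log\log n)$ bits. We revisit this theorem, with the following results:
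\begin{itemize}
\item We give a self-contained proof of about one page. It consists of a telescoping sum and a fair betting game, and its only tool is Jensen's inequality. It needs no derandomization, partition into blocks, concentration bound or encoding.
\item The proof yields the stronger bound $n\log(1/\epsilon)+(1-\epsilon)n\log\log n-O(n)$. The coefficient $1-\epsilon$ is optimal for every constant $\epsilon$.
\end{itemize}
\end{abstract}

\section{Introduction}

A Bloom filter \cite{Bloom70} saves space by answering membership queries approximately. It never rejects an element of the stored set, and it accepts any other element with probability at most $\epsilon$. For a set of known size $n$ from a large universe, the space needed for this task is $\Theta(n\log(1/\epsilon))$ bits \cite{Bloom70,CFG78}.

\paragraph{Sets of unknown sizes.} Suppose now that the elements arrive on-line from a universe of size $u$, and that we want the space to be small at all times relative to the number of insertions so far. Rebuilding the data structure as it grows is not an option, since it has forgotten its elements. Pagh, Segev and Wieder \cite{PSW13} showed that this obstacle costs order $\log\log n$ extra bits per element.

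\paragraph{The known lower bound.} Their formal statement \cite[Theorem 3.1]{PSW13} is as follows. Let $n\le\epsilon u$ be large and let $1/\sqrt n\le\alpha<1$. If the space after $t$ insertions is at most $\beta t$ bits whenever $\alpha n<t<n$, then for every integer $\gamma\ge2$,
\begin{equation}\label{eq:psw}
\beta\ \ge\ \Bigl(1-\frac1\gamma\Bigr)\Bigl(\log(1/\epsilon)+(1-9\epsilon)\log\log_\gamma(1/\alpha)-O(1)\Bigr).
\end{equation}
Their proof fixes the random bits by Markov's inequality and cuts the input into blocks of lengths $\gamma^i$. For each input it selects a block during which few new elements become accepted. A Chernoff bound and a union bound show that for many inputs this block consists mostly of such new elements, and these inputs are then compressed.

\subsection{Our Contributions}

We give a shorter proof of \eqref{eq:psw}. The parameter $\gamma$ does not appear in it, and neither does the loss of a factor $1-1/\gamma$. In asymptotic terms it shows the following.

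\begin{theorem}[Lower bound -- informal]\label{thm:informal}
Fix constants $0<\delta<\delta'<1$, and let $u^{\delta'-1}\le\epsilon<1$. For every approximate membership data structure with false positive rate $\epsilon$, there is a size $n>u^\delta$ at which it uses at least
\[ n\log(1/\epsilon)+(1-\epsilon)\,n\log\log n-O(n) \]
bits.
\end{theorem}

The restriction on $\epsilon$ corresponds to the assumption $n\le\epsilon u$ above. Note that the $\log\log n$ term is present for every constant $\epsilon<1$, while \eqref{eq:psw} provides it only for $\epsilon<1/9$. To confirm that the simplification gives nothing away, we also analyze a standard fingerprinting scheme.

\begin{theorem}[Upper bound -- informal]\label{thm:informalub}
For every constant $0<\delta<1$, a space of $n\log(1/\epsilon)+n\log\log n+O(n)$ bits suffices at all sizes $n>u^\delta$. For constant $\epsilon$, the coefficient of $n\log\log n$ can be brought arbitrarily close to $1-\epsilon$.
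\end{theorem}

Both theorems concern space only. We do not revisit the running-time guarantees of the constructions in \cite{PSW13}.

\subsection{Related work}

\paragraph{Sets of unknown sizes.} The argument of \cite{PSW13} is the only earlier proof of \eqref{eq:psw} that we know of, and we keep its central idea. The set of elements that a state is forced to accept can only grow, so at some scale it grows little, and at that scale the state reveals much about the input. Liu, Yin and Yu \cite{LYY20} later gave a data structure with constant-time operations and space $(1+o(1))n(\log(1/\epsilon)+\log\log n)$ for $n>u^{0.001}$. Together with \eqref{eq:psw}, this determines the leading constant for $\epsilon=o(1)$.

\paragraph{Lower bounds for a known capacity.} Lovett and Porat \cite{LP10} had already used the growth of the forced set to separate the on-line problem from the static one. Closest to our technique is the lower bound of Kuszmaul, Liang and Zhou \cite{KLZ25} for data structures with deletions. Their communication protocol sends elements one by one, each as a member of the difference between a later and an earlier accepted set, and they analyze it through the expected sizes of these sets. Our game uses the same element-by-element differences. A related entropy bound appears in the work of Chen, Shen and Yu \cite{CSY26}. These papers concern the $\Theta(n)$ overhead at a fixed capacity. What we add is the choice of a size by harmonic averaging (Lemma~\ref{lem:gap}), and the observation that this choice and a single product inequality give the entire theorem.

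\paragraph{Betting and compression.} That side information is worth at most its length to a gambler is a classical principle, due to Kelly \cite{Kelly56}; see \cite[Chapter 6]{CT06} for its relation to compression. Our way of applying it, bounding a maximum by a sum and then using Jensen's inequality, is also standard.

\subsection{Overview of Our Contributions}

Insert independent uniform elements $x_1,x_2,\ldots$, and let $A_t$ be the set of elements that might have been inserted, judging by the state at time $t$. These sets are nested, and their expected densities $q_t$ are at most some $\rho\approx\epsilon$.

\paragraph{Choosing a size.} Let $d_t$ be the amount by which $q_t$ exceeds the average of its predecessors. Including $q_t$ raises that average by exactly $d_t/(t+1)$. The average never passes $\rho$, whereas the harmonic series diverges. So among the sizes between $m$ and $n$ there is one with $d_t\le\rho/L$, where $L\approx\ln(n/m)$.

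\paragraph{Betting on the input.} Show a gambler the state at this time $t$, and then replay the input. Having seen $x_1,\ldots,x_s$, the gambler bets at fair odds that $x_{s+1}\in A_t\setminus A_s$. This set has density at most $\rho/L$ on average, and yet the bet wins with probability at least $1-\rho$. The logarithm of the gambler's wealth therefore grows by about $(1-\rho)\log(L/\rho)$ per round. The state must contain that many bits per element.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:lb} contains the whole proof of the lower bound. Section~\ref{sec:ub}, which is independent of it, gives the matching construction. Section~\ref{sec:future} lists two remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\log$ for the binary logarithm and $\mathbf 1[E]$ for the indicator of an event $E$. The universe $U$ has size $u\ge2$, and the density of a set $B\subseteq U$ is $\mu(B)=|B|/u$.

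\paragraph{Computational model.} We use the model of \cite[Section 3]{PSW13}. A data structure has a \emph{state}, which is a finite bit string, and free access to a read-only random array $r$. Once $r$ is fixed, its three algorithms are deterministic: \Init{} produces a state, \Insert{} maps a state and an element to a new state, and \Membership{} maps a state and an element to an answer. Running time is unrestricted.

An input is a sequence of at most $u$ elements, with repetitions allowed. After any fixed input, \Membership{} must answer \Yes{} on each inserted element for every $r$. On any other fixed element it may answer \Yes{} with probability at most $\epsilon$ over $r$, where $0<\epsilon<1$. The \emph{space} $b_t$ is the maximum length of the state after $t$ insertions, over all inputs and all $r$.

\section{The Lower Bound: From Approximate Membership to Betting}\label{sec:lb}

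We prove the lower bound for an arbitrary range of sizes.

\begin{theorem}\label{thm:main}
Let $1\le m\le n\le u$ be integers, and set
\[ \rho=\epsilon+(1-\epsilon)\frac nu
\qquad\text{and}\qquad
L=1+\sum_{j=m+1}^{n}\frac1j . \]
For every data structure with false positive rate $\epsilon$, there is an integer $t$ with $m\le t\le n$ such that
\[ b_t\ \ge\ t\,\bigl((1-\rho)\log(L/\rho)-2\bigr). \]
\end{theorem}

The case $m=n$ is the classical bound for a known size, up to $O(1)$ bits per element, and a longer range adds the term $(1-\rho)\log L$. We choose $t$ in Section~\ref{sec:choose} and bound $b_t$ in Section~\ref{sec:bet}. In Section~\ref{sec:params} we substitute parameters to obtain \eqref{eq:psw} and Theorem~\ref{thm:informal}.

\subsection{From a Range of Sizes to a Single Size}\label{sec:choose}

Let $x_1,\ldots,x_n$ be uniform in $U$, independent of one another and of $r$. For $0\le t\le n$, call a sequence in $U^t$ a \emph{$t$-history} if, with the same $r$, it leads to the same state as $x_1,\ldots,x_t$. Let $A_t$ be the set of all elements that occur in some $t$-history, and let $q_t=\Ex[\mu(A_t)]$. Observe that $A_t$ is determined by $r$ and the state at time $t$, and that it contains $x_1,\ldots,x_t$.

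\begin{lemma}\label{lem:sets}
It holds that $A_0\subseteq A_1\subseteq\cdots\subseteq A_n$ and $0\le q_0\le q_1\le\cdots\le q_n\le\rho$.
\end{lemma}

\begin{proof}
Appending $x_{t+1}$ to a $t$-history gives a $(t+1)$-history, so $A_t\subseteq A_{t+1}$. Since there are no false negatives, \Membership{} answers \Yes{} on all of $A_n$ at time $n$. For a fixed input with $k\le n$ distinct elements, the expected size of $A_n$ is thus at most $k+\epsilon(u-k)\le\rho u$.
\end{proof}

For $1\le t\le n$, define the average gap $d_t=\frac1t\sum_{s=0}^{t-1}(q_t-q_s)$.

\begin{lemma}\label{lem:gap}
There is an integer $t$ with $m\le t\le n$ and $d_t\le\rho/L$.
\end{lemma}

\begin{proof}
Let $a_t=(q_0+\cdots+q_{t-1})/t$. Then $d_t=q_t-a_t$ and $a_{t+1}=a_t+d_t/(t+1)$. Hence
\[ \rho\ \ge\ q_n\ =\ a_m+\sum_{t=m}^{n-1}\frac{d_t}{t+1}+d_n\ \ge\ L\cdot\min_{m\le t\le n}d_t . \qedhere \]
\end{proof}

\subsection{A Betting Argument for a Single Size}\label{sec:bet}

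\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t$ from Lemma~\ref{lem:gap} and let $\lambda=L/\rho$, so that $\lambda d_t\le1$. For $B\subseteq U$, define the wealth of a gambler who bets on $B$ to be
\[ Z(B)=\prod_{s=0}^{t-1}\frac{1+\lambda\,\mathbf 1[x_{s+1}\in B\setminus A_s]}{1+\lambda\,\mu(B\setminus A_s)} . \]

Fix $r$ and $B$. The elements $x_1,\ldots,x_s$ determine $A_s$ and all factors before the one with index $s$. Conditioned on them, $x_{s+1}$ is uniform, so the factor with index $s$ has expectation $1$. Therefore $\Ex[Z(B)\mid r]=1$.

For fixed $r$, the set $A_t$ is determined by a string of at most $b_t$ bits, so it belongs to a fixed family $\mathcal F_r$ of at most $2^{b_t+1}$ sets. Since $0<Z(A_t)\le\sum_{B\in\mathcal F_r}Z(B)$, we get
\begin{equation}\label{eq:fair}
\Ex[Z(A_t)]\le2^{b_t+1}.
\end{equation}

On the other hand, let $s<t$. The element $x_{s+1}$ always lies in $A_t$ and is independent of $A_s$, and $A_s\subseteq A_t$. Consequently,
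\[ \Pr[x_{s+1}\in A_t\setminus A_s]=1-q_s\ge1-\rho
\qquad\text{and}\qquad
\Ex[\mu(A_t\setminus A_s)]=q_t-q_s . \]
We now use the concavity of the logarithm twice, first in \eqref{eq:fair} and then jointly over the expectation and the average over $s$:
\begin{align*}
b_t+1\ \ge\ \Ex[\log Z(A_t)]
&=\sum_{s=0}^{t-1}(1-q_s)\log(1+\lambda)-\sum_{s=0}^{t-1}\Ex\bigl[\log\bigl(1+\lambda\,\mu(A_t\setminus A_s)\bigr)\bigr]\\
&\ge t\,(1-\rho)\log(1+\lambda)-t\log(1+\lambda d_t)\\
&\ge t\,\bigl((1-\rho)\log(L/\rho)-1\bigr).
\end{align*}
As $t\ge1$, the theorem follows.
\end{proof}

\subsection{Setting the Parameters}\label{sec:params}

We use the estimate $L\ge1+\ln\frac{n+1}{m+1}$. Moreover, $\rho\log(1/\rho)\le1$, so whenever $\rho\le2\epsilon$ the conclusion of Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:clean}
b_t/t\ \ge\ \log(1/\epsilon)+(1-\rho)\log L-4 .
\end{equation}

\begin{corollary}\label{cor:psw}
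Let $4\le n\le\epsilon u$ and $1/\sqrt n\le\alpha<1$. Suppose that the interval $(\alpha n,n)$ contains an integer, and that $b_t\le\beta t$ for every integer $t$ in it. Then, with $K=\max\{1,\log(1/\alpha)\}$,
\[ \beta\ \ge\ \log(1/\epsilon)+(1-\epsilon)^2\log K-5 . \]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the sizes from $\lfloor\alpha n\rfloor+1$ to $n-1$. Since $n\le\epsilon u$, we have $\rho\le2\epsilon$ and $1-\rho\ge(1-\epsilon)^2$. Since $\alpha n\ge2$, we have $L\ge1+\ln\frac{n}{\alpha n+2}\ge\ln(1/\alpha)$. Also $L\ge1$, so $L\ge K/2$. Substitute into \eqref{eq:clean}.
\end{proof}

\paragraph{Recovering the original statement.} Let $\gamma\ge2$ and $g=\log\log_\gamma(1/\alpha)$, so that $g\le\log K$. We claim that $(1-9\epsilon)g\le(1-\epsilon)^2\log K$ unless $g$ and $1-9\epsilon$ are both negative. For $g\ge0$ this follows from $1-9\epsilon\le(1-\epsilon)^2$. For $g<0\le1-9\epsilon$ the left side is at most $0$ and the right side is at least $0$. Since $\beta\ge0$, the bound of Corollary~\ref{cor:psw} remains true after multiplication by $1-1/\gamma$, and \eqref{eq:psw} follows.

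The two cases we have left out are degenerate, and must also be excluded from the statement in \cite{PSW13}. If $(\alpha n,n)$ contains no integer, then nothing is assumed about $\beta$. If $\epsilon>1/9$ and $g$ may be negative, then the right side of \eqref{eq:psw} tends to infinity with $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
For large $u$, apply Theorem~\ref{thm:main} to the sizes from $\lfloor u^\delta\rfloor+1$ to $\lfloor u^{\delta'}\rfloor$. Then $L=\Theta(\log u)$ and $\rho\le\epsilon+u^{\delta'-1}\le2\epsilon$. Hence $(1-\rho)\log L\ge(1-\epsilon)\log\log u-O(1)$. Since $u^\delta<t\le u$, inequality \eqref{eq:clean} gives the claim at size $t$.
\end{proof}

\section{A Matching Construction: Fingerprints of Increasing Lengths}\label{sec:ub}

The following scheme is the prefix-based fingerprinting of \cite{PSW13,LYY20}, without the machinery that makes it fast.

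\paragraph{The basic construction.} Let $H=\sum_{j=1}^u1/j$ and $\ell_t=\lceil\log(tH/\epsilon)\rceil$. Read a uniformly random function $h:U\to\{0,1\}^{\ell_u}$ from the random array. The $t$th insertion, of an element $x$, stores the first $\ell_t$ bits of $h(x)$. A query $y$ is answered \Yes{} when some stored string is a prefix of $h(y)$.

\paragraph{Saving a factor of $1-\epsilon$.} For constant $\epsilon$, most of the error budget is better spent on accepting a random part of the universe outright. Fix constants $0<\delta<1$ and $0<\eta<\epsilon/2$. Use the random array to mark each element independently with probability $\epsilon-2\eta$, and always accept marked elements. Run the basic construction with rate $\eta$, passing an inserted element to it only if the element is not already accepted. If at some time $t>u^\delta$ more than $(1-\epsilon+3\eta)t$ elements have been passed, switch permanently to a constant-size state that accepts everything.

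The next theorem is the formal version of Theorem~\ref{thm:informalub}.

\begin{theorem}
Neither construction has false negatives. In addition:
\begin{enumerate}
\item The first has false positive rate at most $\epsilon$, and $b_n\le n\log(1/\epsilon)+n\log\log u+O(n)$ for all $1\le n\le u$.
\item For constant $\epsilon$ and large $u$, the second has false positive rate at most $\epsilon$, and $b_n\le(1-\epsilon+3\eta)\,n\log\log u+O(n)$ for all $u^\delta<n\le u$.
\end{enumerate}
For $u^\delta<n\le u$ we have $\log\log u=\log\log n+O(1)$.
\end{theorem}

\begin{proof}
In both constructions an inserted element is accepted and remains so.

In the first, an element that was not inserted is accepted with probability at most $\sum_{t=1}^u2^{-\ell_t}\le\epsilon$. After $n$ insertions the state consists of the counter $n$ and a set of at most $n$ strings of length at most $\ell_n$. There are fewer than $M=2^{\ell_n+1}\le4nH/\epsilon$ such strings, and so at most $(eM/n)^n\le(4eH/\epsilon)^n$ such sets. Store the counter and the index of the set, and note that $H\le2\log u$.

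In the second, the space bound follows from that of the first and the switching rule, with $O(\log n)$ more bits to count insertions. No element is passed twice, so the number passed by time $t$ is at most a sum of at most $t$ independent indicators of mean $1-\epsilon+2\eta$. By Hoeffding's inequality \cite{Hoeffding63}, such a sum exceeds $(1-\epsilon+3\eta)t$ with probability at most $e^{-2\eta^2t}$. Thus the switch happens with probability at most $u\exp(-2\eta^2u^\delta)\le\eta$. If $y$ was not inserted, the stored strings are independent of $h(y)$, so the basic construction accepts $y$ with probability at most $\eta$. The total false positive rate is at most $(\epsilon-2\eta)+\eta+\eta=\epsilon$.
\end{proof}

\section{Directions for Future Research}\label{sec:future}

For $\epsilon=O(1/\log\log u)$, Theorems~\ref{thm:informal} and~\ref{thm:informalub} differ by only $O(1)$ bits per element. It would be interesting to identify this constant, as was done in \cite{KLZ25} for a known capacity with deletions.

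Like the proof in \cite{PSW13}, ours uses the fact that any element may be appended to any history (Lemma~\ref{lem:sets}). Some models, such as that of \cite{KLZ25}, forbid inserting an element that is already present, and then the sets $A_t$ need not be nested. Is there an equally short proof in such a model for all $n\le\epsilon u$?

\end{document}
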